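# A short proof that minor-free graphs lie in blowups of fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distel proved that every $n$-vertex $K_h$-minor-free graph is contained in an $O_h(\sqrt n\log^2 n)$-blowup of a fan. The known proof uses the Graph Minor Structure Theorem, product structure theory and volume-respecting embeddings. We give a short, self-contained proof that uses none of these and gives the explicit bound $72h\sqrt n\lceil\log_2 n\rceil^2$. The main step is a direct proof that every $n$-vertex graph of local density $D$ has bandwidth $O(D\log^3 n)$.

## 1. Introduction

A *fan* is a path together with a *centre* vertex adjacent to every vertex of the path. The *$b$-blowup* of a graph replaces each vertex by a clique of order $b$ and each edge by a complete bipartite graph. A graph *contains* $G$ if it has a subgraph isomorphic to $G$. Logarithms are to base 2.

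**Theorem 1.** *Let $h\ge1$ and $n\ge 2$ be integers, and let $L=\lceil\log n\rceil$. The $\lfloor 72h\sqrt n\,L^2\rfloor$-blowup of the fan on $n+1$ vertices contains every $n$-vertex $K_h$-minor-free graph.*

Write $d(u,v)$ for graph distance and $B(v,r)=\{u:d(u,v)\le r\}$. A graph has *local density at most $D$* if $|B(v,r)|\le Dr$ for every vertex $v$ and every real $r\ge1$.

A *layering* is a map $\ell$ from the vertices to $\mathbb Z$ such that $|\ell(v)-\ell(w)|\le1$ for every edge $vw$. Its *layers* are the sets $\ell^{-1}(j)$, and its *width* is the largest size of a layer. Listing the vertices layer by layer shows that the bandwidth is at most twice the width.

Theorem 1 follows from two statements, proved in Sections 2 and 3.

**Theorem 2.** *Let $L\ge1$ be an integer. Every graph with at most $2^L$ vertices and local density at most $D$ has a layering of width at most $192DL^3$.*

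**Theorem 3.** *Let $G$ be a $K_h$-minor-free graph with $n\ge2$ vertices, and let $L=\lceil\log n\rceil$. For every real $D>0$ there is a set $X$ of at most $24h^2nL/D$ vertices such that $G-X$ has local density at most $D$.*

*Proof of Theorem 1.* Let $G$ be an $n$-vertex $K_h$-minor-free graph, and take $D=h\sqrt n/(3L)$. Theorems 3 and 2 give a set $X$ with $|X|\le72h\sqrt nL^2$ and a layering of $G-X$ of width at most $64h\sqrt nL^2$. Put $X$ in the clique of the centre. Put the at most $n$ nonempty layers, in order, in consecutive cliques along the path. ∎

### Previous results

Dujmović, Joret, Micek, Morin and Wood [7] proved the $O(\sqrt n\log^2n)$ bound for planar graphs, and more generally for subgraphs of $H\boxtimes P$, where $H$ has bounded treewidth and $P$ is a path. Distel [4] proved the bound $O_h(\sqrt n\log^2 n)$ for $K_h$-minor-free graphs. The two papers were merged in [5], which to my knowledge has the best previous bound and the only previous proof. That proof needs:

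- the Graph Minor Structure Theorem [16], in its product structure form [6];
- a sparsification lemma for subgraphs of $H\boxtimes P$;
- extensions to that setting of Rao's volume-respecting embedding [15] and of Feige's theorem relating volumes to bandwidth [9];
- a gluing argument along a tree-decomposition [4].

For general graphs of local density $D$, Feige [9] bounded the bandwidth by $O(D\log^{3.5}n\sqrt{\log\log n})$. Using the embedding of Krauthgamer, Lee, Mendel and Naor [13] in his argument gives $O(D\log^{3.5}n)$. Rao's embedding [15] gives $O(D\log^3n)$ when a fixed minor is excluded. Gupta, Krauthgamer and Lee [10] obtained $O(D^{1.5}\log^2n)$ for general graphs, which is better when $D$ is very small.

### What is new

1. **The proof.** None of the four ingredients above is used. Beyond elementary graph theory and probability, we need only basic properties of the normal distribution.
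2. **The dependence on $h$.** It is linear and explicit, rather than inherited from the structure theorem. Since $D$ is arbitrary in Theorems 2 and 3, we also recover the full "flexible" trade-off of [4, 5]: deleting $O(h^2n\log n/D)$ vertices leaves bandwidth $O(D\log^3n)$.
3. **Theorem 2 for all graphs.** To my knowledge the bound $O(D\log^3n)$ was not known in this generality. Its proof uses no volumes and no padded decompositions.

Several ideas are borrowed. The plan of first reducing the local density is from [7]. Projecting randomly onto a line and counting tuples of size $\log n$ is Feige's method [9]. Using independent randomness for distant vertices at each scale is as in [15]. Telescoping logarithms of growth ratios appears in [8, 13], and our exponential weights were suggested by the exponential shifts of [14]. The sources for Section 3 are given there.

## 2. Small local density gives a thin layering

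We prove Theorem 2. Layerings of different components can be shifted to use disjoint sets of integers, so assume that the graph is nonempty and connected. Let $V$ be its vertex set. Note that $D\ge1$.

At each scale $2^i$, we give each vertex $v$ a vector of length at least $2^i$ that varies slowly with $v$ and is supported near $v$. The norm $\|\cdot\|$ is Euclidean.

**Lemma 4.** *For $v\in V$ and $0\le i<L$ there are vectors $y_i(v)\in\mathbb R^V$ and radii $R_i(v)\ge2^{i+1}$ such that:*

- *(a) $\|y_i(v)\|\ge 2^i$;*
- *(b) $\|y_i(v)-y_i(w)\|\le8$ for every edge $vw$;*
- *(c) $y_i(v)$ is supported in $B(v,R_i(v))$;*
- *(d) $\sum_{i=0}^{L-1}2^{-i}R_i(v)\le3L$.*

*Proof.* For $0\le i\le L$, let $a_i(v)\in\mathbb R^V$ have coordinates $a_i(v)_u=2^{-d(u,v)/2^i}$. Put $N_i(v)=\|a_i(v)\|$ and $x_i(v)=a_i(v)/N_i(v)$. Then
$$1\le N_0(v)\le N_1(v)\le\dots\le N_L(v)\le2^{L/2}.$$
For $i<L$, define
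$$y_i(v)=2^i\bigl(2x_i(v)-x_{i+1}(v)\bigr)_+,\qquad R_i(v)=2^{i+1}\log\frac{2N_{i+1}(v)}{N_i(v)}\ \ge\ 2^{i+1},$$
where $(\cdot)_+$ replaces negative coordinates by $0$.

(a) Coordinatewise, $0\le 2x_i(v)\le x_{i+1}(v)+2^{-i}y_i(v)$. Taking norms gives $2\le1+2^{-i}\|y_i(v)\|$.

(b) We have $|d(u,v)-d(u,w)|\le1$ for all $u$. So corresponding coordinates of $a_i(v)$ and $a_i(w)$ are within a factor $2^{1/2^i}$ of each other, and hence so are $N_i(v)$ and $N_i(w)$. Corresponding coordinates of $x_i(v)$ and $x_i(w)$ are therefore within a factor $4^{1/2^i}$, which is at most $1+3/2^i$ by convexity. Since these are unit vectors, $\|x_i(v)-x_i(w)\|\le3/2^i$. The map $(\cdot)_+$ does not increase distances, so $\|y_i(v)-y_i(w)\|\le 6+\frac32<8$.

(c) The inequality $2x_i(v)_u>x_{i+1}(v)_u$ rearranges to $2^{d(u,v)/2^{i+1}}<2N_{i+1}(v)/N_i(v)$, that is, to $d(u,v)<R_i(v)$.

(d) The sum telescopes to $2L+2\log(N_L(v)/N_0(v))\le3L$. ∎

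*Proof of Theorem 2.* Let $g_0,\dots,g_{L-1}\in\mathbb R^V$ be random vectors whose coordinates are all independent standard normal variables. Put $W=16L$ and
$$f(v)=\sum_{i=0}^{L-1}\langle g_i,y_i(v)\rangle,\qquad \ell(v)=\lfloor f(v)/W\rfloor .$$
We show that, with positive probability, $\ell$ is a layering of the required width.

**Step 1: edges are short.** For an edge $vw$, the difference $f(v)-f(w)$ is a centred normal variable with variance at most $64L$, by (b). Hence
$$\Pr\bigl(|f(v)-f(w)|>W\bigr)\le2e^{-W^2/(128L)}=2e^{-2L}.$$
There are at most $4^L/2$ edges. So $\ell$ fails to be a layering with probability at most $(4/e^2)^L<3/4$.

**Step 2: the probability of sharing a layer.** For $v,w\in V$, possibly equal, define
$$\kappa(v,w)=W/2^i,\quad\text{where $i\in\{0,\dots,L-1\}$ is least such that } d(v,w)\le2R_i(v).$$
Such an $i$ exists because $R_{L-1}(v)\ge2^L$. The function $\kappa$ need not be symmetric. By the local density bound and (d), every $v$ satisfies
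$$\sum_{w\in V}\kappa(v,w)\le\sum_{i=0}^{L-1}\frac W{2^i}\,\bigl|B(v,2R_i(v))\bigr|\le 2DW\cdot3L=96DL^2=:\Delta. \tag{1}$$

**Claim.** *For every finite nonempty family $(v_p)_{p\in I}$ of vertices, with repetitions allowed, there is a rooted tree $\tau$ on $I$ such that*
$$\Pr\bigl(\text{all }\ell(v_p),\ p\in I,\text{ are equal}\bigr)\le\prod_{(p,q)\in\tau}\kappa(v_p,v_q),$$
*where the product is over the (parent, child) pairs of $\tau$.*

We use induction on $|I|$, the case $|I|=1$ being trivial. Choose an ordered pair $(p,q)$ of distinct indices maximising $\kappa(v_p,v_q)$, and write $\kappa(v_p,v_q)=W/2^i$. Let $E$ be the event in the claim, and let $E'$ be the corresponding event for $I\setminus\{q\}$. It suffices to prove
$$\Pr(E)\le (W/2^i)\Pr(E'), \tag{2}$$
since we can then attach $q$ as a child of $p$ in the tree for $I\setminus\{q\}$.

If $i=0$, then (2) holds because $E\subseteq E'$ and $W\ge1$. Suppose $i\ge1$, and let $s\in I\setminus\{q\}$. By maximality, both $\kappa(v_q,v_s)$ and $\kappa(v_s,v_q)$ are at most $W/2^i$. Thus $d(v_q,v_s)$ exceeds both $2R_{i-1}(v_q)$ and $2R_{i-1}(v_s)$. By (c), the vectors $y_{i-1}(v_q)$ and $y_{i-1}(v_s)$ have disjoint supports.

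Condition on all the normal variables except the coordinates of $g_{i-1}$ in the support of $y_{i-1}(v_q)$. This fixes $f(v_s)$ for all $s\ne q$, and so determines whether $E'$ holds. Conditionally, $f(v_q)$ is normal with standard deviation $\|y_{i-1}(v_q)\|\ge2^{i-1}$, by (a). Its density is therefore at most $1/(\sqrt{2\pi}\,2^{i-1})<2^{-i}$. For $E$ to hold, $E'$ must hold and $f(v_q)$ must fall in a fixed interval of length $W$. This proves (2) and the claim.

**Step 3: layers are small.** Counting $L$-tuples of vertices on which $\ell$ is constant, the claim gives
$$\mathbb E\sum_{j\in\mathbb Z}|\ell^{-1}(j)|^L\le\sum_\tau\ \sum_{(v_1,\dots,v_L)\in V^L}\ \prod_{(p,q)\in\tau}\kappa(v_p,v_q),$$
where $\tau$ ranges over the rooted trees on $\{1,\dots,L\}$. There are at most $L^L$ such trees, since each is determined by its parent map, with the root mapped to itself.

For a fixed $\tau$, sum out the non-root variables one leaf at a time. By (1), each contributes a factor of at most $\Delta$. The root variable has at most $2^L$ values. Hence
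$$\mathbb E\sum_j|\ell^{-1}(j)|^L\le L^L\,2^L\Delta^{L-1}=\frac{(2L\Delta)^L}{\Delta}.$$
By Markov's inequality, the probability that some set $\ell^{-1}(j)$ has more than $2L\Delta$ vertices is at most $1/\Delta\le1/96$.

Since $3/4+1/96<1$, some outcome gives a layering of width at most $2L\Delta=192DL^3$. ∎

## 3. Reducing the local density

Given a linear order $\prec$ on $V(G)$, let $S_r(v)$ be the set of vertices $u\preceq v$ that are joined to $v$ by a path of length at most $r$ whose internal vertices all come after $v$. In particular, $v\in S_r(v)$. The *strong $r$-colouring number* $\operatorname{scol}_r(G)$ is the minimum of $\max_v|S_r(v)|$ over all orders [12].

Theorem 3 is immediate from the next two lemmas, with $c=3h^2$. The first is due, with a better constant, to van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz [11], building on Andreae [2]. We include their short argument to keep the paper self-contained.

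**Lemma 5.** *If $G$ is $K_h$-minor-free, then $\operatorname{scol}_r(G)\le3h^2r$ for every integer $r\ge1$.*

*Proof.* Call two disjoint vertex sets *adjacent* if an edge joins them. We partition $V(G)$ into connected sets $Q_1,Q_2,\dots$. Writing $G_i=G-(Q_1\cup\dots\cup Q_{i-1})$, we maintain this invariant:

> For each component $C$ of $G_i$, the sets $Q_j$ with $j<i$ that are adjacent to $C$ are pairwise adjacent.

If $G_i$ is nonempty, choose a component $C_i$ and a vertex $x$ in it. Let $J_i$ be the set of $j<i$ such that $Q_j$ is adjacent to $C_i$. For each $j\in J_i$, take a shortest path in $C_i$ from $x$ to a vertex with a neighbour in $Q_j$. Let $Q_i$ consist of $x$ and the vertices of these paths.

The connected sets $Q_j$ with $j\in J_i\cup\{i\}$ are pairwise adjacent. This preserves the invariant for the components of $C_i-Q_i$, and the other components are not adjacent to $Q_i$. It also shows that $|J_i|+1<h$, since $G$ has no $K_h$ minor. In particular, $Q_i$ is covered by at most $h$ shortest paths of $G_i$.

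Order $V(G)$ with $Q_1$ first, then $Q_2$, and so on. Let $v\in Q_i$, and let $u\in S_r(v)\cap Q_j$ be witnessed by a path $P$. Then $j\le i$. All vertices of $P$ other than $u$ lie in $G_i$, and hence in $C_i$. So $j\in J_i\cup\{i\}$ and $P\subseteq G_j$.

Thus there are at most $h$ choices of $j$. For each, $Q_j$ is covered by at most $h$ shortest paths of $G_j$, and each such path has at most $2r+1$ vertices within distance $r$ of $v$ in $G_j$. Therefore $|S_r(v)|\le h^2(2r+1)\le3h^2r$. ∎

The second lemma iterates an extremal choice that was used in [3] to hit shallow brambles.

**Lemma 6.** *Let $G$ have $n\ge2$ vertices, let $L=\lceil\log n\rceil$, and suppose $\operatorname{scol}_r(G)\le cr$ for every integer $r\ge1$. For every real $D>0$ there is a set $X$ of at most $8cnL/D$ vertices such that $G-X$ has local density at most $D$.*

*Proof.* Fix $t\in\{2,4,\dots,2^L\}$ and an order in which $|S_{2t}(v)|\le2ct$ for all $v$. Call $A\subseteq V(G)$ *$t$-heavy* if $|A|>Dt/4$ and $G[A]$ is connected with diameter at most $t$.

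Start with $X_t=\varnothing$. While some $t$-heavy set avoids $X_t$, choose such a set $A$ whose first vertex $v$ is as late as possible, and add $S_{2t}(v)$ to $X_t$.

The chosen sets are pairwise disjoint. Indeed, suppose a set $A'$ chosen after $A$ meets $A$. Then $A'$ avoids $S_{2t}(v)$, so $v\notin A'$. Since $A'$ was available when $A$ was chosen, its first vertex $v'$ satisfies $v'\prec v$. There is a path of length at most $2t$ from $v$ to $v'$ in $G[A\cup A']$. Follow it from $v$ until it first reaches a vertex $u\prec v$. Then $u\in S_{2t}(v)$. Also $u\notin A$, so $u\in A'$, a contradiction.

The process therefore stops after at most $4n/(Dt)$ steps, each adding at most $2ct$ vertices. At the end, $|X_t|\le8cn/D$ and $X_t$ meets every $t$-heavy set. Let $X$ be the union of the $L$ sets $X_t$.

Let $B$ be a ball of radius $r\ge1$ in $G-X$. Then $G[B]$ is connected with diameter at most $\min(2r,n)$. Let $t$ be the least power of 2 with $t\ge\min(2r,n)$, so $2\le t\le2^L$ and $t\le4r$. Since $B$ avoids $X_t$, it is not $t$-heavy. Hence $|B|\le Dt/4\le Dr$. ∎

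This completes the proof of Theorem 3, and so of Theorem 1.

## 4. Two remarks

**Beyond excluded minors.** Minor-freeness was used only in Lemma 5. Suppose an $n$-vertex graph $G$ satisfies $\operatorname{scol}_r(G)\le cr$ for all $r\ge1$. Lemma 6 and Theorem 2, with $D=\sqrt{cn}/(5L)$, show that $G$ is contained in the $\lfloor40\sqrt{cn}\,L^2\rfloor$-blowup of a fan.

**The exponent of $h$.** The factor $h$ in Theorem 1 cannot be replaced by $O(h^{1-\varepsilon})$ for any $\varepsilon>0$, by the usual expander example (see [1]). An $n$-vertex cubic expander has too few edges to have a $K_h$ minor for $h=\lceil2\sqrt n\rceil+1$. Its treewidth is $\Omega(n)=\Omega(h\sqrt n)$, whereas the $b$-blowup of a fan has treewidth less than $3b$.
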